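\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\oF}{\mathbb F}
\newcommand{\oP}{\mathbb P}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\se}{\subseteq}

\title{Any Set of Primes May Detect Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say that a set $Q$ of primes detects freeness if every $\aleph_1$-free abelian
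group $A$ with $\Ext_p(A,\oZ)=0$ for all $p\in Q$ is free. Under CH no set does,
and Mekler and Shelah showed that the set of all primes may. Starting from a
supercompact cardinal, we show that the sets which fail to detect freeness may be
exactly the subsets of the members of any prescribed non-empty family. In
particular, the primes which detect freeness by themselves may form any set. It is
also consistent that every coseparable group is free although no proper subset of
the primes detects freeness.
\end{abstract}

\section{Introduction}

The hypothesis $\Ext(A,\oZ)=0$ of Whitehead's problem can be weakened one prime at
a time. (All groups are abelian.) Let $\Ext_p(A,\oZ)$ be the $p$-primary part of
$\Ext(A,\oZ)$ and let $\nu_p(A)$ be its rank. We say that a set $Q$ of primes
\emph{detects freeness} if every $\aleph_1$-free group $A$ with $\nu_p(A)=0$ for
all $p\in Q$ is free. (A group is \emph{$\kappa$-free} if its subgroups of size
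less than $\kappa$ are free. It is \emph{$\aleph_1$-separable} if each countable
subset lies in a countable free summand.) An $\aleph_1$-free group is
\emph{coseparable} when $\nu_p(A)=0$ for all $p$. Thus the set of all primes
detects freeness exactly when every coseparable group is free.

Chase \cite{Ch} constructed a non-free coseparable group from CH, and under the same
hypothesis Sageev--Shelah \cite{SS} and Eklof--Huber \cite{EH} prescribed the
ranks $\nu_p$. Martin's axiom with $\neg$CH gives a non-free Whitehead group
\cite{Sh74}. In either case no set of primes detects freeness. In the other
direction, Mekler and Shelah \cite{MS} obtained from a supercompact cardinal a
model in which every coseparable group is free. Shelah and Str\"ungmann \cite{ShSt}
computed all the ranks in such a model, and there each single prime detects
freeness. So in all these models the primes behave alike. Shelah asks at the end of
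\cite[\S4]{Sh664} whether the set of primes which detect freeness by themselves
can be anything other than the empty set or the set of all primes (we report the
question from memory). The Whitehead problem suggests that it cannot: a non-free
Whitehead group of size $\aleph_1$ exists if and only if some ladder system on a
stationary set has $2$-uniformization (see \cite{ES}), and that principle mentions
no prime.

We will show that the primes are completely independent. A superset of a set which
detects freeness also detects it, and the empty set does not. Theorem~\ref{main}
says that there are no further restrictions. The theorem of \cite{MS}, with
$2^{\aleph_0}=\aleph_2$, is its extreme case. For example, it may be that every
non-free $\aleph_1$-free group, of whatever cardinality, has $3$-torsion in
$\Ext(A,\oZ)$, while some such group has no other torsion there.

We force a lifting of every homomorphism from certain generic groups to
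$\oZ/p\oZ$, using the finite conditions of \cite{Sh74}. (Liftings are also forced
over a specially chosen group in \cite{Sh80}.) The difficulty is to see that this
does not make $\Ext_q$ vanish for some other group, which may be constructed from
the generic objects themselves. We divide the problem into the same three cases as
\cite{MS}, and we handle countable models in the manner of Mitchell's strongly
generic conditions \cite{Mi}. The new ingredient is a Ramsey theorem comparing
linear algebra over $\oF_p$ and over $\oF_q$, together with a game which carries
it through the iteration. The Ramsey theorem is similar in spirit to the separation
of counting modulo different primes in \cite{Sm}.

We use \cite{EM} for standard facts. A \emph{lifting} of $h\colon A\to\oZ/p\oZ$ is
a homomorphism $A\to\oZ$ which reduces to $h$ modulo $p$. A
\emph{$\lambda$-filtration} of $A$ is a continuous chain
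$(A_\alpha\colon\alpha<\lambda)$ of pure subgroups of size less than $\lambda$
with union $A$, such that $A_{\alpha+1}/A_\alpha$ is not free whenever
$A/A_\alpha$ is not $\lambda$-free. If $A$ is $\aleph_1$-free of size $\aleph_1$,
then $\Gamma(A)$ is the set $\{\alpha\colon A/A_\alpha$ is not $\aleph_1$-free$\}$,
taken modulo non-stationary sets; $A$ is free if and only if this set is
non-stationary. The first part of the next proposition is elementary, and the
second is contained in \cite[Theorem 9]{MS}.

\begin{proposition}\label{known}
Let $A$ be torsion-free.
\begin{enumerate}
\item $\nu_p(A)$ is the dimension of $\Hom(A,\oZ/p\oZ)$ modulo the homomorphisms
which have a lifting. If $B$ is pure in $A$ then $\nu_p(B)\le\nu_p(A)$.
\item Suppose $A$ is $\lambda$-free of regular uncountable size $\lambda$, with
$\lambda$-filtration $(A_\alpha)$. If $\diamondsuit(E)$ holds and
$\nu_p(A_{\alpha+1}/A_\alpha)\ne0$ for all $\alpha\in E$, then
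$\nu_p(A)=2^\lambda$.
\end{enumerate}
\end{proposition}

\section{Proofs}

Nearly all the work goes into the following lemma, which uses no large cardinals.

\begin{lemma}\label{principal}
Assume $2^{\aleph_1}=\aleph_2$. For each prime $p$ let $S_p$ be a set of countable
limit ordinals, and suppose that $\omega_1\setminus\bigcup_pS_p$ is stationary.
Then some c.c.c.\ poset of size $\aleph_2$ forces $2^{\aleph_0}=\aleph_2$ and the
following.
\begin{enumerate}
\item If $Q$ is a non-empty set of primes and $T\se\bigcap_{p\in Q}S_p$ is
stationary, then there is an $\aleph_1$-separable group $A$ of size $\aleph_1$
with $\Gamma(A)=T$ and $\{p\colon\nu_p(A)=0\}=Q$.
\item If $B$ is $\aleph_1$-free of size $\aleph_1$ and $\nu_q(B)<2^{\aleph_0}$,
then $\Gamma(B)\se S_q$ modulo a non-stationary set.
\end{enumerate}
\end{lemma}

We first deduce the main results.

\begin{theorem}\label{main}
Suppose there is a supercompact cardinal, and let $\cY$ be any non-empty family of
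sets of primes. In some generic extension $2^{\aleph_0}=\aleph_2$ and the following
hold.
\begin{enumerate}
\item Every non-empty subset of a member of $\cY$ equals
$\{p\colon\nu_p(A)=0\}$ for some non-free $\aleph_1$-separable group $A$ of size
$\aleph_1$.
\item For every non-free $\aleph_1$-free group $B$, of any cardinality, the set
$\{p\colon\nu_p(B)<2^{\aleph_0}\}$ is contained in a member of $\cY$.
\end{enumerate}
Hence a set of primes detects freeness if and only if it is contained in no member
of $\cY$.
\end{theorem}

\proof Pass to the model of Corollary~\ref{ground}, where $|\cY|\le\aleph_1$.
Choose pairwise disjoint stationary sets $T_Y$ ($Y\in\cY$) of countable limit
ordinals whose union has stationary complement. Put
$S_p=\bigcup\{T_Y\colon p\in Y\}$ and force as in Lemma~\ref{principal}. Part (1)
follows at once.

For (2), let $Q$ be contained in no member of $\cY$, so that
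$\bigcap_{q\in Q}S_q=\emptyset$. Suppose $B$ is a non-free $\aleph_1$-free group
with $\nu_q(B)<2^{\aleph_0}$ for all $q\in Q$, of the least possible size
$\lambda$. Since $Q$ is countable, Lemma~\ref{principal}(2) gives
$\lambda\ge\aleph_2$. By minimality and Proposition~\ref{known}(1), $B$ is
$\lambda$-free, so $\lambda$ is regular by singular compactness \cite{Sh75}. In a
$\lambda$-filtration of $B$, stationarily many quotients $B_{\alpha+1}/B_\alpha$
are not free. By Corollary~\ref{ground}, stationarily many of these are
$\aleph_1$-free. By minimality each of the latter has $\nu_q\neq0$ for some
$q\in Q$, and one $q$ serves on a stationary set $E$. As $\diamondsuit(E)$ holds,
Proposition~\ref{known}(2) gives $\nu_q(B)=2^\lambda$, a contradiction. \fin

\begin{theorem}\label{examples}
If there is a supercompact cardinal, then each of the following holds in some
generic extension.
\begin{enumerate}
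\item The primes which detect freeness by themselves are exactly those in a given
set $P$.
\item Every coseparable group is free, but for each prime $p$ there is a non-free
$\aleph_1$-separable group $A$ such that the torsion subgroup of $\Ext(A,\oZ)$ is a
$p$-group.
\item The sets of primes which detect freeness are exactly the infinite ones.
\end{enumerate}
\end{theorem}

\proof Let $\cY$ consist, respectively, of the complement of $P$, of the
complements of singletons, and of the finite sets. \fin

If any set of primes detects freeness then every coseparable group is free, and by
\cite[Theorem 12 and the remarks around it]{MS} this has large cardinal strength.
So some hypothesis like that of Theorem~\ref{main} is needed.

We begin the proof of Lemma~\ref{principal} with two finite propositions. The first
is where different primes are told apart. It is false when $p=q$.

\begin{proposition}\label{ramsey}
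Let $p\ne q$ be primes and $K<\omega$. There is $d$ with the following property.
Suppose $W$ is a finite-dimensional $\oF_q$-space, and to each point $u$ of the
projective space of $\oF_p^d$ is assigned a non-empty affine subspace $W(u)\se W$
of codimension at most $K$. Then $\bigcap_{u\in\ell}W(u)\ne\emptyset$ for some
projective line $\ell$.
\end{proposition}

\proof Put $n=3(p+1)$. By the theorem of Graham, Leeb and Rothschild \cite{GLR}
there is $d$ such that, whenever the $2$-dimensional subspaces of $\oF_p^d$ are
coloured with $q^{K(p+1)}$ colours, those lying in some $n$-dimensional subspace
all receive the same colour. Represent each point by the vector whose first
non-zero coordinate is $1$, and call the position of that coordinate its pivot. A
line has a unique \emph{reduced basis} $(a,y)$, in which the pivot of $a$ precedes
that of $y$ and $a$ vanishes at the pivot of $y$. Its points are $y$ and the
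$a+jy$ for $j\in\oF_p$.

Write each $W(u)$ as the common zero set of a list of $K$ affine functions on $W$.
Suppose no line is as required. Then for each line the constant function $1$ is a
linear combination of the $K(p+1)$ functions attached to its points. Colour the
line by the coefficients of such a combination, listed according to its reduced
basis. Identify a homogeneous subspace with $\oF_p^n$ by means of its reduced
echelon basis. This identification respects normalized vectors and reduced bases.
We thus obtain affine functions $\varphi_j(u)$, for $j\in\oF_p\cup\{\infty\}$, each
vanishing on $W(u)$, such that for every reduced basis $(a,y)$ in $\oF_p^n$,
\begin{equation}\label{rel}
\sum_{j\in\oF_p}\varphi_j(a+jy)+\varphi_\infty(y)=1 .
\end{equation}

Let $e$ have its pivot after that of $y$, and fix $j_0,z\in\oF_p$. For each
$t\in\oF_p$ the pair $(a+(z-j_0t)e,\;y+te)$ is a reduced basis. Add up (\ref{rel})
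over these $p$ pairs. The term with index $j\in\oF_p\setminus\{j_0\}$ contributes
$\sum_t\varphi_j(a+jy+(z+(j-j_0)t)e)$, which does not depend on $z$. Nor does the
contribution of $\varphi_\infty$. The remaining term contributes
$p\cdot\varphi_{j_0}(a+j_0y+ze)$. Since $p$ is invertible in $\oF_q$, the function
$\varphi_{j_0}(a+j_0y+ze)$ is independent of $z$. Taking $y$ to be a unit vector,
we see that
\[
\varphi_j(u+ze)=\varphi_j(u)
\]
whenever $u$ has a coordinate equal to $j$ strictly between the pivots of $u$ and
$e$.

Let $a_1,a_2,a_3$ have the entries $(1,0,1,2,\dots,p-1)$ on three successive blocks
of length $p+1$, and be zero elsewhere. Put $\psi=\sum_{j\in\oF_p}\varphi_j$. By
what we have just shown, (\ref{rel}) gives $\psi(a_i)+\varphi_\infty(a_k)=1$ for
$i<k$. Taking $i=1$ we get $\varphi_\infty(a_2)=\varphi_\infty(a_3)$, and then
$i=2$ gives $\psi(a_2)+\varphi_\infty(a_2)=1$. But the left side vanishes on the
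non-empty set $W(a_2)$. \fin

Given primes $p_1,\dots,p_k$, consider the following game on $D_0=\oZ^d$. In round
$i$ the first player chooses a homomorphism $D_{i-1}\to\oZ/p_i\oZ$. The second
answers with a pure subgroup $D_i$ of $D_{i-1}$ on which it vanishes. A vector is
\emph{primitive} if it is divisible by no prime.

\begin{proposition}\label{game}
Let $p_1,\dots,p_k$ be primes different from $q$, not necessarily distinct. There
are $d$, $K$ and a finite set $U$ of primitive vectors in $\oZ^d$ with the
following property. Suppose $W(u)$, $u\in U$, are affine hyperplanes in a
finite-dimensional $\oF_q$-space $W$. Then there is a non-empty affine subspace of
$W$ of codimension at most $K$ such that, for each of its points $\chi$, the second
player can ensure that $D_k$ contains some $u\in U$ with $\chi\in W(u)$.
\end{proposition}

\proof For $k=0$ take $d=K=1$ and $U=\{1\}$. Suppose $c$, $K'$, $U'$ work for
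$p_2,\dots,p_k$, and let $p=p_1$. For $0\le j\le c$ put $K_j=(p+1)^{c-j}K'$. For
$1\le j\le c$ let $d_j$ be given by Proposition~\ref{ramsey} for $K_j$, and let
$R_j\se\oZ^{d_j}$ consist of the vectors with entries in $\{0,\dots,p-1\}$ whose
first non-zero entry is $1$. We identify $R_j$ with the projective space of
$\oF_p^{d_j}$. Let $\oZ^d=\bigoplus_j\oZ^{d_j}$. Each tuple
$(u_1,\dots,u_c)\in\prod_jR_j$ is the basis of a pure copy of $\oZ^c$. Let $U$ be
the union of the corresponding copies of $U'$, and let $K=K_0$.

Given the hyperplanes, the induction hypothesis attaches to each tuple an affine
subspace $W(u_1,\dots,u_c)$ of codimension at most $K_c$. For its points, the
second player wins the remaining rounds from the span of the tuple. Working
downwards on $j$, use Proposition~\ref{ramsey} to choose a line
$\ell(u_1,\dots,u_{j-1})\se R_j$ such that
\[
W(u_1,\dots,u_{j-1})=\bigcap\{W(u_1,\dots,u_j)\colon u_j\in\ell(u_1,\dots,u_{j-1})\}
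\]
is non-empty. Its codimension is at most $K_{j-1}$. The subspace attached to the
empty tuple is as required. Indeed, every projective line meets the kernel of the
first move. So the second player can choose $u_1,\dots,u_c$ in turn, in that kernel
and on the appropriate lines, and play their span. \fin

Next we define the forcing. Let $e_\alpha$ ($\alpha<\omega_1$) be the unit vectors
of the product $\oZ^{\omega_1}$. They generate a group $F$, and $F[\alpha,\beta)$
is the subgroup with support in $[\alpha,\beta)$. The vector $x\rest\alpha$ is
obtained from $x$ by replacing the coordinates from $\alpha$ on by $0$. For a limit
ordinal $\delta<\omega_1$, let $N_\delta$ be the set of positive integers all of
whose prime factors $p$ satisfy $\delta\in S_p$.

The poset $\oQ_0$ is the finite support product, over all such $\delta$, of the
countable sets of cosets
\[
x+nF[\alpha,\delta)\qquad(\alpha<\delta,\ x\in F[0,\alpha),\ n\in N_\delta),
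\]
ordered by inclusion. It adds vectors $x_\delta\in\oZ^{\omega_1}$ such that the
displayed coset is in the generic filter if and only if $x_\delta\rest\alpha=x$ and
$n$ divides $x_\delta-x$. By genericity the support of $x_\delta$ is a cofinal
subset of $\delta$ of order type $\omega$, and each $n\in N_\delta$ divides all but
finitely many of its coordinates. In particular the $e_\alpha$ and the $x_\delta$
are linearly independent. We call them \emph{generators}, with \emph{indices}
$\alpha$ and $\delta$. For a set $T$ of limit ordinals, let $A(T)$ be the pure
closure in $\oZ^{\omega_1}$ of $F+\sum_{\delta\in T}\oZ x_\delta$. If $T\se S_p$
then $A(T)/F$ is $p$-divisible and torsion-free, so $A(T)/pA(T)=F/pF$.

We continue with a finite support iteration $(\oP_\xi,\oQ_\xi\colon\xi<\omega_2)$.
Each $\xi>0$ carries a number $p_\xi$, a set $T_\xi$, and a $\oP_\xi$-name for a
homomorphism $h_\xi\colon A(T_\xi)\to\oZ/p_\xi\oZ$. Either $p_\xi$ is a prime and
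$T_\xi=S_{p_\xi}$, or else $p_\xi=1$ and $T_\xi=\emptyset$. In the second case
$\xi$ is a \emph{Cohen index}. A homomorphism from a finitely generated subgroup of
$A(T_\xi)$ to $\oZ$ is \emph{admissible} (for $\xi$) if it extends to a lifting of
$h_\xi$ on the pure closure of its domain. The poset $\oQ_\xi$ consists of the
finite integer-valued functions, on generators belonging to $A(T_\xi)$, whose
linear extensions are admissible. It is ordered by extension. We will use three
simple facts.
\begin{itemize}
\item[(A1)] An admissible homomorphism has an admissible extension to any larger
finitely generated subgroup. This is because a pure subgroup of $\oZ^{\omega_1}$ of
finite rank is free, and is a summand of every larger one.
\item[(A2)] The sum of two admissible homomorphisms whose domains have disjoint
supports is admissible. Here the pure closure of the sum is the sum of the pure
closures.
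\item[(A3)] Given $l$ homomorphisms $\oZ^{l+2}\to\oZ$ and one homomorphism
$\oZ^{l+2}\to\oZ/p\oZ$, some primitive vector is killed by all of them. Indeed the
common kernel of the first $l$ is pure and has rank at least $2$.
\end{itemize}
By (A1), $\oQ_\xi$ adds a lifting $f_\xi\colon A(T_\xi)\to\oZ$ of $h_\xi$. At a
Cohen index the values $f_\xi(e_\alpha)$ are subject to no constraint.

A finite function $\varphi$ on generators is \emph{split} at a limit ordinal
$\delta$ if it is defined at $e_\alpha$ whenever $\alpha<\delta$ lies in the
support of some $x_\varepsilon$ in its domain with $\varepsilon>\delta$. Its
\emph{lower part} is then its restriction to the $e_\alpha$ with $\alpha<\delta$
and the $x_\varepsilon$ with $\varepsilon\le\delta$. Its \emph{upper part} is the
homomorphism which it induces on the span of the remaining $e_\alpha$ and of the
vectors $x_\varepsilon-x_\varepsilon\rest\delta$, for the remaining $x_\varepsilon$
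in its domain. By (A2), $\varphi$ is admissible if and only if both parts are. By
(A1), every member of $\oQ_\xi$ has an extension which is split at $\delta$.

It follows that $\oQ_\xi$ is c.c.c. For suppose $\varphi_\gamma\in\oQ_\xi$ is given
for each limit $\gamma\notin\bigcup_pS_p$. We may take $\varphi_\gamma$ split at
$\gamma$. All indices in its lower part are below $\gamma$, so by Fodor's lemma the
lower part is constant on a stationary set. Choose $\gamma<\gamma'$ in this set
with all indices in $\varphi_\gamma$ below $\gamma'$. Then
$\varphi_\gamma\cup\varphi_{\gamma'}$ is split at $\gamma'$ and both its parts are
admissible.

So $\oP=\oP_{\omega_2}$ is c.c.c. Using $2^{\aleph_1}=\aleph_2$, we arrange that
the Cohen indices are cofinal, and that every homomorphism $A(S_p)\to\oZ/p\oZ$ of
the final model is some $h_\xi$. Then $\oP$ forces $2^{\aleph_0}=\aleph_2$ and
$\nu_p(A(S_p))=0$ for all $p$.

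A \emph{diagram} $s$ consists of some $s(0)\in\oQ_0$ and, for finitely many
$\xi>0$, a finite integer-valued function $s(\xi)$ on the symbols for generators
belonging to $A(T_\xi)$. Missing coordinates are regarded as trivial. We take $\oP$
to consist of the diagrams such that each $s\rest\xi$ forces $s(\xi)$ to be
admissible. These are dense in the usual iteration, and there are $\aleph_2$ of
them. Diagrams are extended coordinatewise. A diagram \emph{forces} a statement if
every condition extending it does. It \emph{holds} in $V[G]$ if some member of the
generic filter $G$ extends it. We write $G_\xi=G\cap\oP_\xi$.

We now analyse $\oP$ over a countable elementary submodel $M$ of some large
$H(\theta)$ containing the iteration. Put $\delta=M\cap\omega_1$. By the c.c.c.,
$G\cap M$ meets every dense set in $M$, and $M[G]$ is an elementary submodel of
$H(\theta)[G]$ with $M[G]\cap V=M$. The \emph{trace} $s^M\in M$ of a diagram $s$ is
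obtained by discarding the coordinates $\xi\notin M$, the cosets
$s(0)(\varepsilon)$ with $\varepsilon\ge\delta$, and all generators of index at
least $\delta$. Put
\begin{align*}
J(s)&=\{\xi\in M\colon \xi>0\text{ and }s(\xi)\text{ is defined at }x_\delta\},\\
\Sol(s)&=\{v\in s(0)(\delta)\colon f_\xi(v)=s(\xi)(x_\delta)\text{ for all }\xi\in J(s)\}.
\end{align*}
Thus $\Sol(s)$ consists of the elements of $F[0,\delta)$ which satisfy the demands
made on $x_\delta$ by $s(0)$ and by the coordinates in $M$.

We say that $s$ \emph{fits} $G$ if $s^M$ holds in $V[G]$ and
$\Sol(s)\neq\emptyset$ there. A condition $r\in M$ \emph{solves $s$ by $v$} if $r$
extends $s^M$, $v\in s(0)(\delta)$, and for each $\xi\in J(s)$ the function
$r(\xi)$ is defined on the support of $v$ and gives $v$ the value
$s(\xi)(x_\delta)$. So $s$ fits $G$ if and only if some $r\in G\cap M$ solves $s$.

A diagram $s$ is \emph{good} if for each $\xi>0$ the diagram $s\rest\xi$ forces the
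following:
\begin{itemize}
\item if $\xi\notin M$, then $s(\xi)$ is admissible;
\item if $\xi\in M$, then $s(\xi)$ is split at $\delta$ and its upper part is
admissible.
\end{itemize}
Good conditions are dense, by induction on the last non-trivial coordinate.
Goodness is preserved if we shrink $s(0)(\delta)$, or if we add a value at
$x_\delta$ to $s(\xi)$ for some $\xi\in M$ with $\delta\in T_\xi$. If $s$ is good
and $t\in\oP_\zeta$ is a good extension of $s\rest\zeta$, then
$t\cup s\rest[\zeta,\omega_2)$ is good. The next three results apply, with the same
proofs, to $\oP_\zeta$ for $\zeta\in M$.

\begin{lemma}\label{holds}
A diagram which holds in $V[G]$ fits $G$.
\end{lemma}

\proof Let $s(0)(\delta)=x+nF[\alpha,\delta)$ and $J(s)=\{\xi_1<\dots<\xi_k\}$. We
claim that for each $i$ there is $u_i\in F[\alpha,\delta)$ with $f_{\xi_j}(u_i)=0$
for $j<i$ and $f_{\xi_i}(u_i)=p_{\xi_i}$. Given $\varphi\in\oQ_{\xi_i}$, use (A3)
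to find a primitive $u$, supported above $\alpha$ and above the indices in
$\varphi$, which is killed by $h_{\xi_i}$ and by the earlier $f_{\xi_j}$. By (A2)
and (A1), $\varphi$ can be extended so as to send $u$ to $p_{\xi_i}$. So $u_i$
exists in $F[\alpha,\omega_1)$ by genericity, and in $F[\alpha,\delta)$ by
elementarity.

Let $\Phi=(f_{\xi_1},\dots,f_{\xi_k})$ and $c=\prod_ip_{\xi_i}\in N_\delta$. By the
claim, $\Phi(F[\alpha,\delta))\supseteq c\oZ^k$. For large $\gamma<\delta$ we can
write $x_\delta=x_\delta\rest\gamma+ncz$ with $z\in A(\{\delta\})$. Choose
$u\in F[\alpha,\delta)$ with $\Phi(u)=c\Phi(z)$. Then
$x_\delta\rest\gamma+nu\in\Sol(s)$. \fin

\begin{lemma}\label{amalg}
If $s$ is a good diagram and $r\in\oP\cap M$ solves $s$, then some condition
extends both $r$ and $s$.
\end{lemma}

\proof We use induction on the last non-trivial coordinate $\xi$ of $r$ or $s$, and
find the extension in $\oP_{\xi+1}$. The case $\xi=0$ is clear. Let $\xi>0$ and let
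$r$ solve $s$ by $v$.

If $\xi\notin J(s)$, take a common extension $t\in\oP_\xi$ of $r\rest\xi$ and
$s\rest\xi$. It forces $r(\xi)\cup s(\xi)$ to be admissible. Indeed, if
$\xi\notin M$ then $r(\xi)$ is empty. If $\xi\in M$, then the union is split at
$\delta$, its lower part is $r(\xi)$, and its upper part is that of $s(\xi)$.

Suppose $\xi\in J(s)$. Let $p=p_\xi\in N_\delta$ and
$s(0)(\delta)=v+nF[\alpha,\delta)$. Choose $\beta<\delta$ above $\alpha$, the
support of $v$, and the indices in $r(\xi)$. Put $\beta'=\beta+|J(s)\cap\xi|+2$.
Extend $r\rest\xi$ to $r'\in\oP_\xi\cap M$ which decides $h_\xi$ on
$F[\beta,\beta')$, and such that $r'(\eta)$ is defined on the unit vectors of this
group for each $\eta\in J(s)\cap\xi$. By (A3) there is a primitive
$u\in F[\beta,\beta')$ killed by all these homomorphisms. Obtain $s'$ from
$s\rest\xi$ by shrinking the coset at $\delta$ to $v+nu+pnF[\beta',\delta)$. Then
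$s'$ is good and $r'$ solves it by $v+nu$. So they have a common extension
$t\in\oP_\xi$.

Now $t$ forces $x_\delta=v+nz$, where $z=u+pz'$ and $z'\in A(T_\xi)$ is supported
in $[\beta',\delta)$. Thus $z$ is primitive and $h_\xi(z)=0$, so the zero map on
$\oZ z$ is admissible. Since $r(\xi)$ gives $v$ the value $s(\xi)(x_\delta)$, the
lower part of $r(\xi)\cup s(\xi)$ is the sum of $r(\xi)$ and the zero map on
$\oZ nz$. It is admissible by (A2). The upper part is that of $s(\xi)$. So again
$t$ forces $r(\xi)\cup s(\xi)$ to be admissible. \fin

\begin{corollary}\label{fits}
Suppose the good diagram $s$ fits $G$.
\begin{enumerate}
\item $s$ is compatible with every member of $G\cap M$. Hence a statement forced by
$s$ whose parameters are names in $M$ is true in $V[G]$.
\item Each dense open set $D\in V$ contains a good extension of $s$ which fits $G$.
\end{enumerate}
\end{corollary}

\proof Every member of $G\cap M$ has an extension in $G\cap M$ which solves $s$,
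and a statement with parameters in $M$ is decided by a member of $G\cap M$. So (1)
follows from Lemma~\ref{amalg}.

Suppose a good $t\in G$ forces that (2) fails for $s$ and $D$. By
Lemma~\ref{holds} some $r\in G\cap M$ solves both $s$ and $t$. By
Lemma~\ref{amalg} a good $s'\in D$ extends $r$ and $s$. Applying Lemma~\ref{holds}
to a generic filter containing $s'$, we find $r'\in M$ which extends $r$ and solves
$s'$. As $r'$ still solves $t$, these two have a common extension. That extension
forces $s'$ to fit the generic filter, a contradiction. \fin

We turn to an arbitrary group in the extension. The following notation is fixed for
the next three theorems. In $V[G]$, let $B$ be an $\aleph_1$-free group with
underlying set $\omega_1$, and let $q$ be a prime with $\nu_q(B)\le\aleph_1$.
Choose $X\se B$ giving a basis of $B/qB$. The \emph{expansion} of an element of $B$
is the expression of its coset in this basis.

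Take a Cohen index $\zeta$ such that $V[G_\zeta]$ contains $B$, $X$, and a
representative of each class of $\Hom(B,\oZ/q\oZ)$ modulo the homomorphisms with a
lifting. Then for some homomorphism $h^*\in V[G_\zeta]$, the homomorphism
$h\colon B\to\oZ/q\oZ$ given by
\[
h(i)=h^*(i)+f_\zeta(e_i)\qquad(i\in X)
\]
has a lifting $g$. Fix $\oP_\zeta$-names for $B$, $X$ and $h^*$, a $\oP$-name for
$g$, and $r_0\in G$ forcing that $g$ lifts $h$. We assume that $r_0\rest\zeta$
forces the stated properties of $B$, $X$ and $h^*$. All generic filters considered
below contain $r_0$, and we use the same letters for the interpretations of these
names in each of them.

In $V$ take a continuous chain $(M_\alpha\colon\alpha<\omega_1)$ of countable
models as above containing all this data. Let $C$ be the club of those $\alpha$ with
$M_\alpha\cap\omega_1=\alpha$. For $\alpha\in C$ the set $\alpha$ is a pure subgroup
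$B_\alpha$ of $B$, and $X\cap\alpha$ gives a basis of $B_\alpha/qB_\alpha$. The
$q$-adic closure $\cl(B_\alpha)=\bigcap_n(B_\alpha+q^nB)$ is also pure.

The first two theorems say that $\oP$ behaves like Cohen forcing in two of the
three cases of \cite{MS}.

\begin{theorem}\label{nondiv}
Let $\delta\in C$ and let $D/B_\delta$ be a pure subgroup of $B/B_\delta$ of finite
rank with $\Hom(D/B_\delta,\oZ)=0$. Then $D/B_\delta$ is $q$-divisible.
\end{theorem}

\proof Suppose not, and let $M=M_\delta$. Choose $b_1,\dots,b_k\in D$ maximal
independent modulo $B_\delta$, with $b_1\notin B_\delta+qB$. Take a good $s\in G$
which extends $r_0$ and decides $g(b_j)=m_j$ for each $j$. We may assume that
$s\rest\zeta$ forces these facts about the $b_j$ and the pure closure $D$ of
$B_\delta+\sum_j\oZ b_j$, and that it decides $h^*(b_1)$ and the expansion of
$b_1$. We may also assume that $s(\zeta)$ is defined at $e_i$ for each $i$ in this
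expansion. Some such $i$ is at least $\delta$.

Form a diagram $s^-$ as follows. Keep $s\rest\zeta$. From $\zeta$ on, keep only the
lower parts of the $s(\xi)$ with $\xi\in M$. Then assign values at coordinate
$\zeta$ to the $e_i$ with $i\ge\delta$ in the expansion of $b_1$, so as to force
$h(b_1)\not\equiv m_1\pmod q$. The diagram $s^-$ is good, and has the same trace and
solutions as $s$. By Lemma~\ref{holds} and Corollary~\ref{fits}(1), it holds in some
$V[G']$. Let $m'_j$ be the value of $g(b_j)$ there, so that $m_1'\ne m_1$.

In $V[G'_\zeta]$ the non-zero linear form $b_j\mapsto m'_j-m_j$ cannot be
integer-valued on $D/B_\delta$. So there are integers $c_j$ and $n>0$, and an
element $y\in B_\delta$, such that
\[
\sum_jc_jb_j-y\in nB\qquad\text{and}\qquad\sum_jc_jm'_j\not\equiv\sum_jc_jm_j\pmod n .
\]
Let a good $t\in G'_\zeta$ extend $s\rest\zeta$ and force the first relation. The
good condition $t\cup s\rest[\zeta,\omega_2)$ has the same trace and solutions as
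$t\cup s^-\rest[\zeta,\omega_2)$, which holds in $V[G']$. Hence it fits $G'$. It
forces $g(y)\equiv\sum_jc_jm_j\pmod n$, a statement with parameters in $M$. By
Corollary~\ref{fits}(1) this is true in $V[G']$. But there
$g(y)\equiv\sum_jc_jm'_j\pmod n$. \fin

\begin{theorem}\label{dense}
For every $\alpha\in C$ the group $\cl(B_\alpha)$ is countable.
\end{theorem}

\proof Suppose not. Increasing $\alpha$, we can assume $\alpha\notin\bigcup_pS_p$.
Let $M=M_\alpha$. Then $J(s)$ is always empty, so a diagram fits a generic filter
as soon as its trace holds. For each $b\in\cl(B_\alpha)$ choose a good $s_b\in G$
which extends $r_0$ and decides $g(b)$. Uncountably many $b$ have the same trace
$s_b^M=\sigma$ and the same value $g(b)=m$. Among them choose $b_0,\dots,b_n$ such
that the $b_j-b_0$ ($j\ge1$) are independent and $n>|\sigma(\zeta)|$.

The pure closure of the span of these differences is free of rank $n$ and lies in
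$\cl(B_\alpha)$. So its image in $B/qB$ has dimension $n$ and lies in the span of
$X\cap\alpha$. Hence it contains an element $w$ whose expansion involves some
$i<\alpha$ such that $\sigma(\zeta)$ is undefined at $e_i$. Write
$cw=\sum_jc_jb_j$ with $c>0$ and $\sum_jc_j=0$. Let $q^k$ be the largest power of
$q$ dividing $c$, and choose $y_j\in B_\alpha$ with $b_j-y_j\in q^{k+1}B$.

Let a good $t\in G_\zeta$ extend all the $s_{b_j}\rest\zeta$, force these
relations, and decide $h^*(w)$ and the expansion of $w$. The good conditions
$s_j=t\cup s_{b_j}\rest[\zeta,\omega_2)$ all have the same trace. We can extend
$s_0$ at coordinate $\zeta$ so as to force $h(w)\ne0$. Let $G'$ contain this
extension. Each $s_j$ fits $G'$ and forces $g(y_j)\equiv m\pmod{q^{k+1}}$. By
Corollary~\ref{fits}(1) these congruences are true in $V[G']$. As $t\in G'$, it
follows that $g(b_j)\equiv m$ for each $j$, and so $cg(w)\equiv0\pmod{q^{k+1}}$.
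Thus $h(w)=0$ in $V[G']$, a contradiction. \fin

In the remaining case an element of $B$ may be built from $x_\delta$. This is where
the game is used.

\begin{theorem}\label{ladder}
If $\delta$ is a limit point of $C$ and $\delta\notin S_q$, then
$\cl(B_\delta)=B_\delta$.
\end{theorem}

\proof Suppose $b\in\cl(B_\delta)\setminus B_\delta$, and let $M=M_\delta$. For
$\alpha\in C\cap\delta$, the group $\cl(B_\alpha)$ is a countable element of
$M[G]$ by Theorem~\ref{dense}, so it is contained in $B_\delta$. Take a good
$s\in G$ which extends $r_0$ and decides $g(b)=m$. We may assume that $s\rest\zeta$
forces that $b$ lies in $\cl(B_\delta)$ but in no $\cl(B_\alpha)$ with
$\alpha\in C\cap\delta$.

Let $r\in G\cap M$ solve $s$ by $v$, and write
$s(0)(\delta)=v+nF[\alpha_0,\delta)$. Fix $\alpha\in C\cap\delta$ above $\alpha_0$
with $r\in M_\alpha$. Let $\xi_1<\dots<\xi_k$ be the members of $J(s)$ above
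$\zeta$. Since $\delta\in S_{p_{\xi_i}}$, the primes $p_{\xi_i}$ all differ from
$q$. Take $d$ and $U$ from Proposition~\ref{game} for these primes.

We first work in $V[G_\zeta]$. A \emph{version} is a good $t\in\oP_\zeta$ which
extends $s\rest\zeta$, fits $G_\zeta$, and for some specific $l<\omega$,
$y\in B_\alpha$ and $w\in B_\delta$ forces
\begin{equation}\label{version}
b-y-q^lw\in q^{l+1}B\qquad\text{and}\qquad w\notin B_\alpha+qB .
\end{equation}
The condition $s\rest\zeta$ forces that such $l,y,w$ exist: take $l$ maximal with
$b\in B_\alpha+q^lB$, write $b=y+q^lb'$, and use $b'\in\cl(B_\delta)$. If $t$ is a
version, then $w\notin B_\alpha+qB$ is true in $V[G_\zeta]$, by
Corollary~\ref{fits}(1).

Call a subgroup \emph{basic} if it has the form
\[
H(n',\beta,J)=\{u\in n'F[\beta,\delta)\colon f_\eta(u)=0\text{ for all }\eta\in J\},
\]
where $n'\in N_\delta$, $\beta<\delta$, and $J$ is a finite set of non-zero
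$\eta\in M\cap\zeta$ with $\delta\in T_\eta$. Basic subgroups are closed under
finite intersections and under multiplication by $n$. For a version $t$, the set
$\Sol(t)$ is a coset of a basic subgroup. Moreover:
\begin{itemize}
\item[$(*)$] if $v'\in\Sol(s\rest\zeta)$ and $H$ is basic, then
$\Sol(t)\se v'+H$ for some version $t$.
\end{itemize}
To see this, let $H=H(n',\beta,J)$. In $s\rest\zeta$ shrink the coset at $\delta$ to
$v'+nn'F[\beta',\delta)$, where $\beta'$ is above $\beta$, $\alpha_0$ and the
support of $v'$. For each $\eta\in J$ give $x_\delta$ the value $f_\eta(v')$ at
coordinate $\eta$. The resulting diagram is good and has the solution $v'$, so it
fits $G_\zeta$. All its solutions lie in $v'+H$. By Corollary~\ref{fits}(2) it
extends to a version.

Next we arrange finitely many versions in a linear family. We will find an
embedding $L\colon\oZ^d\to F[\alpha,\delta)$ with pure image, and versions $t_u$,
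such that
\begin{equation}\label{family}
v+nL(u)\in\Sol(t_u)\qquad\text{for all }u\in U.
\end{equation}
The group $H_0=H(1,\alpha,J(s)\cap\zeta)$ is pure in $F$ and has infinite rank, and
$v+nH_0\se\Sol(s\rest\zeta)$. Begin with any embedding $L\colon\oZ^d\to H_0$ with
pure image, say inside $F[\alpha,\beta)$ where $\beta<\delta$, and with
$H=H_0\cap F[\beta,\delta)$. Treat the members $u$ of $U$ one at a time. By $(*)$,
applied to $v+nL(u)$ and $nH$, there are a version $t_u$ and $z\in H$ with
$v+n(L(u)+z)\in\Sol(t_u)$. As $u$ is primitive, there is a homomorphism
$\mu\colon\oZ^d\to\oZ$ with $\mu(u)=1$. Replace $L$ by $L+\mu(\cdot)z$. Replace $H$
by its intersection with the basic subgroup of which $\Sol(t_u)$ is a coset, so that
later changes preserve (\ref{family}) for this $u$. The projection of $L$ to
$F[\alpha,\beta)$ never changes, so the final $L$ is still an embedding with pure
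image.

Let $l_u,y_u,w_u$ be the data of $t_u$ in (\ref{version}). Choose
$r'\in G\cap M_\alpha$ which extends $r$ and decides each $g(y_u)$, and such that
$r'(\zeta)$ is defined at $e_i$ for each $i<\alpha$ occurring in the expansion of
some $w_u$. All generators mentioned in $r'$ have index below $\alpha$. Let $I$ be
the finite set of those $i\ge\alpha$ which occur in the expansions, and let
$W=\oF_q^I$. We are free to extend $r'(\zeta)$ so that the residues of the
$f_\zeta(e_i)$, $i\in I$, form any chosen $\chi\in W$. Since
$w_u\notin B_\alpha+qB$, the resulting value of $h(w_u)$ is a non-constant affine
function of $\chi$. With $g(y_u)$ as decided by $r'$, at most one value of $h(w_u)$
is compatible with
\begin{equation}\label{cong}
g(y_u)+q^{l_u}g(w_u)\equiv m\pmod{q^{l_u+1}} .
\end{equation}
So there is an affine hyperplane $W(u)\se W$ such that every $\chi\in W(u)$ makes
(\ref{cong}) false. Take $\chi$ and a winning strategy from Proposition~\ref{game},
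and let $r''$ be a corresponding extension of $r'$ at coordinate $\zeta$.

We now build a generic filter $G'$ with $G'_\zeta=G_\zeta$ and $r''\in G'$, playing
the game as we go. Suppose $G'_{\xi_i}$ and $D_{i-1}$ have been chosen, with
$r''\rest\xi_i\in G'_{\xi_i}$. Let the first player play $h_{\xi_i}\circ L$ on
$D_{i-1}$, and let $D_i$ be the reply of the strategy. The subgroup $L(D_i)$ is pure
and is killed by $h_{\xi_i}$, so the zero map on it is admissible for $\xi_i$. Its
support lies in $[\alpha,\delta)$, while the domain of $r''(\xi_i)$ is supported
below $\alpha$. By (A2) and (A1), some extension of $r''(\xi_i)$ in $\oQ_{\xi_i}$
forces $f_{\xi_i}$ to vanish on $L(D_i)$. Continue the generic filter through this
extension and the later coordinates of $r''$. At the end there is $u\in U$ with
$\chi\in W(u)$ and $f_{\xi_i}(L(u))=0$ for all $i$.

Consider the good condition $s^*=t_u\cup s\rest[\zeta,\omega_2)$. Its trace holds in
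$V[G']$, because $t_u$ fits $G_\zeta$ and $r\in G'$. Since $r$ solves $s$ by $v$, for
each $i$ we have
\[
f_{\xi_i}(v+nL(u))=f_{\xi_i}(v)=s(\xi_i)(x_\delta).
\]
Together with (\ref{family}) this shows that $v+nL(u)\in\Sol(s^*)$, so $s^*$ fits
$G'$. Now $s^*$ forces $g(b)=m$ and (\ref{version}). Hence it forces (\ref{cong}),
whose parameters lie in $M$. By Corollary~\ref{fits}(1), (\ref{cong}) is true in
$V[G']$. This contradicts $\chi\in W(u)$. \fin

It remains to put the cases together.

\medskip
\proof (of Lemma~\ref{principal}) For (2), let $\delta$ be a limit point of $C$ such
that $B/B_\delta$ is not $\aleph_1$-free. By Pontryagin's criterion this quotient has
a non-free pure subgroup of finite rank. One of least rank has no non-zero
homomorphism to $\oZ$, so it is $q$-divisible by Theorem~\ref{nondiv}. Thus
$\cl(B_\delta)\ne B_\delta$, and $\delta\in S_q$ by Theorem~\ref{ladder}.

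For (1), let $R=\oZ[1/p\colon p\in Q]$. Let $A$ consist of those $a\in A(T)$ such
that $ca\in F+\sum_{\delta\in T}\oZ x_\delta$ for some $c>0$ whose prime factors lie
in $Q$. Then $A/F$ is a direct sum of copies of $R$, one for each $\delta\in T$. For
a successor ordinal $\gamma$, the map $a\mapsto a\rest\gamma$ projects $A$ onto a
countable summand, which is free because $\oZ^{\omega_1}$ is $\aleph_1$-free. So $A$
is $\aleph_1$-separable.

For limit $\delta$, let $A_\delta$ consist of the elements whose support is bounded
below $\delta$. If $\delta\notin T$, then $A/A_\delta$ embeds in a product of copies
of $\oZ$ and so is $\aleph_1$-free. If $\delta\in T$, the elements supported in
$\delta$ give a pure copy of $R$ in $A/A_\delta$. Hence $\Gamma(A)=T$.

Let $p\in Q$. Then $A\se A(S_p)$ and $A/pA=F/pF=A(S_p)/pA(S_p)$. So every
homomorphism $A\to\oZ/p\oZ$ extends to $A(S_p)$, where it has a lifting. Thus
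$\nu_p(A)=0$. If $q\notin Q$, then $R$ is not $q$-divisible, while
$\Hom(R,\oZ)=0$. As $T$ is stationary, Theorem~\ref{nondiv} shows that
$\nu_q(A)>\aleph_1$. \fin

\section{Freeness may be decided at $\aleph_1$}

The proof of Theorem~\ref{main} needs a ground model in which diamond and reflection
hold above $\aleph_1$ and survive c.c.c.\ forcing. Mekler and Shelah use principles
of the same two kinds for their model with continuum $\aleph_2$
\cite[Lemma 13 and Theorem 15]{MS}. The arguments here are of a familiar sort, and
we include them for completeness.

\begin{lemma}\label{diamond}
Suppose $\lambda$ is regular and uncountable, and $\diamondsuit(E)$ holds for every
stationary $E\se\lambda$. This remains true after any $\lambda$-c.c.\ forcing of
size at most $\lambda$.
\end{lemma}

\proof Regard the poset as a subset of $\lambda$, and let $r$ force that $\dot E$ is
stationary. It suffices to find an extension of $r$ which forces
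$\diamondsuit(\dot E)$. The set $E^*$ of those $\alpha$ for which some extension
$r_\alpha$ of $r$ forces $\alpha\in\dot E$ is stationary. Let
$(D_\alpha\colon\alpha\in E^*)$ be a diamond sequence guessing subsets of
$\lambda\times\lambda$, and regard $D_\alpha$ as a name for a subset of $\alpha$.

Suppose $r$ forces that the interpretations do not form a diamond sequence on
$\dot E$. By the chain condition there are a club $C$ in the ground model and a name
$D\se\lambda\times\lambda$, with sections of size less than $\lambda$, such that $r$
forces that $D$ is guessed at no point of $C\cap\dot E$. Choose
$\alpha\in C\cap E^*$ closed under these sections with
$D\cap(\alpha\times\alpha)=D_\alpha$. Then $r_\alpha$ forces that $\alpha\in\dot E$
and that the guess at $\alpha$ is correct, a contradiction. \fin

For reflection we use the Fodor-type Reflection Principle, FRP, of \cite{FJSSU}, in
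the following form.
\begin{quote}
Let $\lambda\ge\aleph_2$ be regular, let $E\se\lambda$ be a stationary set of
ordinals of cofinality $\omega$, and let $Z_\alpha\se\alpha$ be countable for
$\alpha\in E$. Then there is a continuous increasing chain
$(I_\nu\colon\nu<\omega_1)$ of countable subsets of $\lambda$, with strictly
increasing suprema $\gamma_\nu$, such that $\gamma_\nu\in E$ and
$Z_{\gamma_\nu}\se I_\nu$ for stationarily many $\nu$.
\end{quote}
FRP follows from the stationary reflection principle RP, so it holds after a
supercompact cardinal is L\'evy collapsed to $\aleph_2$. It is preserved by c.c.c.\
forcing. See \cite[\S2 and Theorem 3.4]{FJSSU}.

\begin{lemma}\label{reflect}
Assume FRP. If $B$ is $\aleph_2$-free of regular size $\lambda\ge\aleph_2$, with
$\lambda$-filtration $(B_\alpha)$, then
$E=\{\alpha\colon B/B_\alpha\text{ is not $\aleph_1$-free}\}$ is non-stationary.
\end{lemma}

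\proof Suppose $E$ is stationary, and let $B$ have underlying set $\lambda$. For
$\alpha\in E$ choose a countable subgroup $X_\alpha$ such that
$X_\alpha/(X_\alpha\cap B_\alpha)$ is not free. Stationarily many members of $E$
have cofinality $\omega$. For otherwise Fodor's lemma gives $\beta$ with
$X_\alpha\cap B_\alpha\se B_\beta$ for unboundedly many $\alpha\in E$, and then every
$\gamma\ge\beta$ lies in $E$, which is absurd. So we may shrink $E$ to a stationary
set of ordinals of cofinality $\omega$ such that $B_\alpha=\alpha$ for
$\alpha\in E$, and $X_\alpha\se\alpha'$ for $\alpha<\alpha'$ in $E$.

Apply FRP with $Z_\alpha=X_\alpha\cap B_\alpha$. Let $H_\nu$ be generated by $I_\nu$
and the $X_{\gamma_\mu}$ with $\mu<\nu$ and $\gamma_\mu\in E$. These groups are
countable and form a continuous chain. For stationarily many limit $\nu$, the
ordinal $\gamma=\gamma_\nu$ is in $E$ and
$X_\gamma\cap B_\gamma\se H_\nu\se B_\gamma$. For such $\nu$ the quotient
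$H_{\nu+1}/H_\nu$ contains a copy of $X_\gamma/(X_\gamma\cap B_\gamma)$. So
$\bigcup_\nu H_\nu$ is a non-free subgroup of $B$ of size $\aleph_1$, a
contradiction. \fin

\begin{corollary}\label{ground}
If there is a supercompact cardinal, then some generic extension satisfies CH and
$2^{\aleph_1}=\aleph_2$ and has the following property. After any further c.c.c.\
forcing of size at most $\aleph_2$, the conclusion of Lemma~\ref{reflect} holds, and
so does $\diamondsuit(E)$ for every stationary subset $E$ of every regular
$\lambda\ge\aleph_2$.
\end{corollary}

\proof Let $\kappa$ be supercompact. We may assume that GCH holds at and above
$\kappa$, and that the supercompactness of $\kappa$ is indestructible by
$\kappa$-directed closed forcing \cite{La}. Force with the reverse Easton iteration
which adds $\lambda^+$ Cohen subsets to each regular $\lambda\ge\kappa$. This
preserves cofinalities and the supercompactness of $\kappa$. It makes
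$\diamondsuit(E)$ true for every stationary subset $E$ of each such $\lambda$, since
$E$ appears after $\lambda$ of the Cohen subsets of $\lambda$ have been added, and
the remaining ones add a diamond sequence on it.

Now L\'evy collapse $\kappa$ to $\aleph_2$ with countable conditions. This gives CH,
$2^{\aleph_1}=\aleph_2$ and FRP. The diamonds survive the collapse and the further
forcing by Lemma~\ref{diamond}. FRP survives the further forcing because it is
c.c.c. \fin

\end{document}
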